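\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,paralist,fullpage,natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Non-Identification of Discount Functions and Naivete\\ from the Timing of Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can an analyst who sees only when a task gets done learn how the agent discounts the future? Heidhues and Strack show that any weakly increasing profile of completion probabilities can be rationalized by a stationary payoff distribution, provided the agent is quasi-hyperbolic and either sophisticated or fully naive. We remove both restrictions. If missing the deadline carries any penalty, every such interior profile can be rationalized for \emph{every} discount function and \emph{every} belief about the discount function of future selves, using a smooth distribution of pure costs. Without a penalty, rationalization remains possible as long as no self expects later selves to be more patient than she would like. This covers all parameters $(\beta,\hat\beta,\delta)\in(0,1]^3$ and so settles the partially naive case. Some such condition is needed, since optional tasks can refute increasing impatience. For mandatory tasks, we also determine exactly when knowing the mean and variance of payoffs restricts the parameters $(\beta,\hat\beta,\delta)$.
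\end{abstract}

\section{Introduction}

Many people finish unpleasant tasks just before they are due. Present bias predicts such delay, especially when people underestimate their bias \citep{strotz,laibson,or99,or01}, and completion times have accordingly been used to estimate time preferences \citep[e.g.][]{mms}. But a patient person also delays if she hopes that tomorrow will be a more convenient day.

\citet{hs19,hs21} show how hard these explanations are to separate. In their model, the payoff from doing the task is drawn each period from a fixed distribution that the analyst does not know. They prove that the conditional completion probability of a quasi-hyperbolic agent rises towards the deadline. They also prove a converse in two cases. Every weakly increasing profile with entries in $(0,1)$ can be rationalized if the agent is sophisticated, or if she is fully naive, has $\delta<1$, and faces a strictly positive penalty.\footnote{These are Theorems 1--3 of \citet{hs19}, whose numbering we use throughout. The published version states the converse for the same two kinds of beliefs. \citet{hos} study identification for tasks with several deadlines and with forgetting. \citet{adi} identify present bias in dynamic discrete choice models through exclusion restrictions on observed states, which are absent here.} Neither of their two proofs extends to partial naivete, and to our knowledge that case has remained open. Their results are also silent on other discount functions. One might therefore hope that long profiles reveal an intermediate degree of naivete, or at least tell quasi-hyperbolic from hyperbolic discounting. We show that they do neither.

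Section \ref{sec:setup} describes an agent with an arbitrary discount function and possibly mistaken forecasts of her later discounting. Section \ref{sec:example} gives an example, and Section \ref{sec:prelim} collects basic properties of her cutoffs. Section \ref{sec:mono} shows that rising completion rates are not special to quasi-hyperbolic preferences. They arise for every discount function if the task is always costly, and for every payoff distribution under a weak form of decreasing impatience. The proof treats gains and losses separately and gives explicit lower bounds on the value of an extra period.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. If there is a penalty for missing the deadline, or if the task is mandatory, every weakly increasing interior profile is consistent with every pair of actual and forecast discount functions. This is so even if the analyst knows the penalty and knows that the task is always costly. If no self expects later selves to be too patient, no penalty is needed, and forecasts may also vary with the distance to the self being forecast.

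We borrow the starting point of the proof from the naive case of \citet{hs19}: guess the cutoffs, put the probability mass required by the data between consecutive guesses, and look for a guess that confirms itself. They find one with Tarski's theorem, which requires that better payoff distributions raise continuation values. Their Example 4 shows that this fails once the agent anticipates a bias. Brouwer's theorem needs no monotonicity, but it meets a different obstacle. Guesses may collide, which destroys both continuity and the fit to the data. Our bounds on the value of an extra period rule this out. They depend only on the highest and lowest payoffs, so we can keep the cutoffs apart however the remaining mass is arranged.

The same method shows that flexible families, such as finite mixtures of normals, fit strictly increasing data exactly for all these preferences. It also gives a sharp condition under which a known mean and variance do not help. Section \ref{sec:refute} shows that the main result cannot hold without any hypothesis, and Section \ref{sec:discussion} concludes.

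\section{Setup}\label{sec:setup}

An agent can do a task once, in one of the periods $t=1,\dots,T$. Doing it in period $t$ yields an immediate payoff $y_t$, which she sees before deciding. The $y_t$ are independent draws from a distribution $F$ with finite mean $\mu$, which she knows. Waiting yields zero. If the task is never done, she receives a \emph{terminal payoff} $b\in[-\infty,\infty)$ in period $T+1$. Thus $b<0$ is a penalty, $b=0$ makes the task \emph{optional}, and $b=-\infty$ makes it \emph{mandatory}.\footnote{In the notation of \citet{hs19}, $b=\underline y/(\beta\delta)$.} We write $y^+=\max\{y,0\}$ and $y^-=\max\{-y,0\}$.

A \emph{discount function} is a non-increasing map $D:\{0,1,\dots\}\to(0,1]$ with $D(0)=1$. The agent's \emph{type} is a sequence $(D_0,D_1,\dots)$ of discount functions. Every self actually weights a payoff $k$ periods ahead by $D_0(k)$. Self $t$ believes that Self $t+j$ will use $D_j$, and that each later self will share her beliefs about the selves that follow it. Each self best responds to the behavior she forecasts by backward induction, as in the perception-perfect equilibrium of \citet{or01}. An indifferent self waits; this convention is immaterial when $F$ has no atoms.

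We use two properties of types. A type is \emph{uniform} if $D_1=D_2=\dots=\hat D$ for some $\hat D$. This imposes no restriction on the shapes of $D_0$ and $\hat D$ or on the relation between them. A type is \emph{regular} if
\begin{equation}\label{eq:regular}
D_i(k+l)\ \ge\ D_i(k)\,D_{i+k}(l)\qquad\text{for all } i\ge0 \text{ and } k,l\ge1 .
\end{equation}
The self with discount function $D_i$ would like the self $k$ periods later to use the weights $D_i(k+l)/D_i(k)$. Regularity says that she expects that self to be weakly less patient than this. The standard models fit in as follows.
\begin{compactenum}[a)]
\item A quasi-hyperbolic agent has $D_0(k)=\beta\delta^k$ and $\hat D(k)=\hat\beta\delta^k$ for $k\ge1$. She is uniform and regular for all $(\beta,\hat\beta,\delta)\in(0,1]^3$.
\item A sophisticated agent has $D_j=D$ for all $j$ and is uniform. She is regular if and only if $D(k+l)\ge D(k)D(l)$, the condition used in the stopping problems of \citet{hn} and \citet{hz}. It holds whenever impatience is weakly decreasing, that is, whenever $D(k+1)/D(k)$ is non-decreasing \citep{prelec}. Hyperbolic discounting is an example.
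\item A naive agent who expects later selves to follow her current plan has $D_j(l)=D_0(j+l)/D_0(j)$. She is regular for every $D_0$.
\item Weighted geometric averages of regular types are regular. Under decreasing impatience, this gives partially naive agents between b) and c).
\end{compactenum}

The analyst observes the profile $p=(p_1,\dots,p_T)$, where $p_t$ is the probability of doing the task in period $t$ given that it is still undone. We say that $F$ \emph{rationalizes} $p$, for a given type and terminal payoff, if it generates this profile.

For a mandatory task we assume $T\ge2$. Then $p_T=1$, and the earlier selves behave as if the deadline were $T-1$ and the terminal payoff were $\mu$. To treat all cases together, define the effective deadline and terminal payoff by
\[
(N,b^*)=\begin{cases}(T,\,b)&\text{if } b>-\infty,\\ (T-1,\,\mu)&\text{if } b=-\infty.\end{cases}
\]
A profile is \emph{admissible} if $0<p_1\le\dots\le p_N<1$ and, for a mandatory task, $p_T=1$.\footnote{The two strict inequalities also appear in \citet{hs19} and cannot be dropped. If $D_j\equiv1$, $T=2$ and $b$ is finite, the cutoffs are $\EE[\max\{y,b\}]$ and $b$, so neither $(0,\frac12)$ nor $(1,1)$ can arise.}

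\section{An Example with Three Indistinguishable Agents}\label{sec:example}

\begin{example}
Let $T=3$ and $b=-16$, and let the cost $-y_t$ take four equally likely values. An agent does the task when its cost is below her threshold for that period. Backward induction gives the following thresholds.
\begin{center}
\begin{tabular}{@{}llccc@{}}
\toprule
Agent & Costs & $t=1$ & $t=2$ & $t=3$\\
\midrule
Time-consistent, $\beta=\hat\beta=\delta=1$ & $0,8,12,20$ & $13/2$ & $9$ & $16$\\
Partially naive, $\beta=\frac12$, $\hat\beta=\frac34$, $\delta=1$ & $0,3,7,20$ & $2$ & $13/4$ & $8$\\
Sophisticated, $D(k)=1/(1+k)$ & $0,2,6,20$ & $13/12$ & $7/3$ & $8$\\
\bottomrule
\end{tabular}
\end{center}
All three agents generate the profile $(\frac14,\frac12,\frac34)$.
\end{example}

The three distributions share their lowest and highest cost. Every self accepts the lowest and rejects the highest. The penalty is therefore always a threat, and an extra period always offers a chance to escape it cheaply. This keeps the thresholds apart and leaves room for the intermediate costs between them. Our general construction works in the same way.

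\section{Preliminary Analysis: Actual and Forecast Cutoffs}\label{sec:prelim}

Let $b$ be finite, and consider a self who has $n$ draws left if she waits. Relabel her date as $0$, call the remaining draws $y_1,\dots,y_n$, and set $y_{n+1}=b$. For $j=n,n-1,\dots,0$, define
\begin{equation}\label{eq:cutoffs}
\tau^n_j=\min\big(\{k: j<k\le n,\ y_k>c^n_k\}\cup\{n+1\}\big),\qquad
c^n_j=\EE\big[D_j(\tau^n_j-j)\,y_{\tau^n_j}\big].
\end{equation}
For $j\ge1$, $c^n_j$ is the cutoff she expects to be used $j$ periods from now, while $c^n_0$ is her own cutoff. The perceived continuation value and the completion probability in period $t$ are therefore
\[
v_t=c^{T-t}_0,\qquad p_t=1-F(v_t).
\]
For a mandatory task we apply these definitions to $(N,b^*)$ and put $v_T=-\infty$. We measure the distance between distributions by the Wasserstein metric $\rho(F,F')=\int|F(z)-F'(z)|\,dz$. Convergence in $\rho$ implies weak convergence and convergence of means.

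\begin{lemma}[Basic Properties]\label{lem:basic}
Let $b$ be finite, and consider the cutoffs $c^n_j$ with $0\le j\le n<T$.
\begin{compactenum}[i)]
\item Multiplying all payoffs and $b$ by $\kappa>0$ multiplies all cutoffs by $\kappa$.
\item Every cutoff is at least $\min\{b,0\}$. Hence $\PP[\tau^n_j=n+1]\ge F(\min\{b,0\})^n$.
\item The cutoffs are continuous in $(F,b)$ at every point at which no cutoff is an atom of $F$.
\item Suppose all cutoffs lie in $[a,a']$. The cutoffs and $p$ do not change if the mass on $(-\infty,a)$ is rearranged within that half-line. The same is true if the mass on $(a',\infty)$ is rearranged within that half-line without changing its mean.
\end{compactenum}
\end{lemma}

\begin{proof}
Each part follows by backward induction on $j$. Part i) is immediate from \eqref{eq:cutoffs}. For ii), if the later cutoffs are at least $\min\{b,0\}$, then so is $y_{\tau^n_j}$, and multiplying by a weight in $(0,1]$ preserves this bound. For iii) and iv), note that $c^n_j$ is a polynomial in $b$ and in the numbers
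\[
F(c)\qquad\text{and}\qquad \int_{(c,\infty)}y\,dF=c\,(1-F(c))+\int_c^\infty(1-F(z))\,dz
\]
for $c\in\{c^n_{j+1},\dots,c^n_n\}$. These numbers are continuous in $(F,c)$ wherever $c$ is not an atom of $F$, and for $c\in[a,a']$ the rearrangements do not affect them.
\end{proof}

\section{Completion Rates Rise Towards the Deadline}\label{sec:mono}

The next result extends Theorem 1 of \citet{hs19} beyond quasi-hyperbolic preferences.

\begin{theorem}[Monotonicity]\label{thm:mono}
Let the type be uniform and $-\infty\le b\le\EE[y^+]$. Suppose that $F(0)=1$ or that the type is regular. Then $v_1\ge\dots\ge v_T$, and hence $p_1\le\dots\le p_T$.
\end{theorem}

Heidhues and Strack motivate their result by looking at pure benefits and pure costs in turn, and prove it with a one-dimensional recursion. General discount functions admit no such recursion. We instead split each continuation value into discounted gains and discounted losses, and show that a later deadline improves each part.

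Gains rise because of regularity. A later deadline leads future selves to pass up some benefits, and any benefit that a less patient self passes up is one that the current self also wants her to pass up.\footnote{\citet[Section 3]{hz} use this observation for sophisticated agents with non-negative rewards and an infinite horizon.} Losses fall for a reason that does not involve the shape of the discount function. With uniform forecasts, a later deadline inserts one more self at the front of the queue, and she is choosier than all who follow. We show that this weakly lowers the expected loss incurred within the next $h$ periods, for every $h$. Any discount function is a positive combination of such windows.

\section{The Discount Function is Unidentifiable}\label{sec:main}

\subsection{Arbitrary Discounting and Arbitrary Naivete}

\begin{theorem}[Non-identifiability]\label{thm:main}
Suppose that one of the following holds:
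\begin{compactenum}[i)]
\item the type is uniform, with arbitrary $D_0$ and $\hat D$, and $-\infty\le b<0$;
\item the type is regular and $-\infty\le b<\infty$.
\end{compactenum}
Then every admissible profile is rationalized by a distribution $F$ with a compactly supported $C^\infty$ density. In case i), the support of $F$ can be chosen in $(-\infty,0)$.
\end{theorem}

Either part settles the partially naive quasi-hyperbolic case with a penalty. Part ii) contains both non-identifiability theorems of \citet{hs19}, and it removes their restrictions $\delta<1$ and $b<0$ for the naive agent. Together with Theorem \ref{thm:mono}, we obtain an exact description of the interior data that the model can generate.

\begin{corollary}\label{cor:exact}
Let $p_1,\dots,p_N\in(0,1)$, with $p_T=1$ if the task is mandatory.
\begin{compactenum}[i)]
\item For every $(\beta,\hat\beta,\delta)\in(0,1]^3$ and every $b\in[-\infty,0]$, the profile $p$ can be rationalized if and only if it is non-decreasing.
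\item For every uniform type and every $b\in[-\infty,0)$, the profile $p$ can be rationalized by a distribution on $(-\infty,0)$ if and only if it is non-decreasing.
\end{compactenum}
\end{corollary}

Within either class, the data thus reject all types or none.

To prove Theorem \ref{thm:main}, we fix a group of high payoffs with probability $p_1$ and a group of low payoffs with probability $1-p_N$. Given guessed cutoffs $x_1>\dots>x_N$, we put mass $p_{t+1}-p_t$ between $x_{t+1}$ and $x_t$. The bounds behind Theorem \ref{thm:mono} show that the resulting true cutoffs lie between the two groups and are more than some $\eps>0$ apart, where $\eps$ does not depend on the guess. The $\eps$-separated guesses therefore form a compact convex set that is mapped continuously into itself, and any fixed point fits the data.

\subsection{Flexible Families of Distributions}

An analyst may find the distributions in our proof artificial and restrict attention to a familiar flexible family. This does not help.

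\begin{theorem}[Flexible Families]\label{thm:flex}
Let $\mathcal C$ be a convex set of atomless distributions with finite means whose $\rho$-closure contains every point mass. Under either hypothesis of Theorem \ref{thm:main}, every admissible profile with $p_1<\dots<p_N$ is rationalized by some $F\in\mathcal C$. Under hypothesis i), only the point masses on $(-\infty,0)$ need to lie in the closure.
\end{theorem}

For example, $\mathcal C$ can be the finite mixtures of normal distributions or, in case i), the finite mixtures of log-normal costs. In both cases the fit is exact.

\subsection{Known Mean and Variance}

Corollary 2 of \citet{hs19} shows that, when the penalty is unknown, no mean and variance rule out the single type $\beta=\hat\beta=\delta=1$. We consider mandatory tasks, where there is no penalty to adjust, and ask when the two moments rule out no type at all.

\begin{theorem}[Known Moments]\label{thm:moments}
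Let the task be mandatory, let $p$ be admissible, and let $\mu\in\RR$ and $\sigma>0$. If
\begin{equation}\label{eq:moments}
-\sqrt{\frac{1-p_{T-1}}{p_{T-1}}}\ \le\ \frac{\mu}{\sigma}\ \le\ \sqrt{\frac{p_1}{1-p_1}}\,,
\end{equation}
then for every type that is uniform and regular, some $F$ with mean $\mu$ and variance $\sigma^2$ rationalizes $p$. If \eqref{eq:moments} fails, there is a $\beta_0>0$ such that no such $F$ exists for any type with $D_0(1)<\beta_0$.
\end{theorem}

The identified set for $(\beta,\hat\beta,\delta)$ is therefore all of $(0,1]^3$ if and only if \eqref{eq:moments} holds. The condition always holds when $\mu=0$, as in Example 2 of \citet{hs19}. Their parametric estimates of $\beta$ in that example range from $0.561$ to $0.819$. Theorem \ref{thm:moments} shows that every $(\beta,\hat\beta,\delta)$ fits the same data and the same two moments exactly.

\section{Without a Penalty, Increasing Impatience is Refutable}\label{sec:refute}

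It is natural to conjecture that part i) of Theorem \ref{thm:main} extends to all terminal payoffs once benefits are allowed. This is false, even for sophisticated agents.

\begin{theorem}[Refutability]\label{thm:refute}
Let the agent be sophisticated with discount function $D$, and suppose that for some $q\in(0,1)$
\begin{equation}\label{eq:S}
S(q):=\sum_{k=1}^\infty q^{k-1}\big[D(k+1)-D(1)D(k)\big]<0 .
\end{equation}
Fix $0<p_1<p_2<1-q$. For all sufficiently large $T$, no distribution and no terminal payoff $b\ge0$ rationalize the admissible profile $(p_1,p_2,1-q,\dots,1-q)$.
\end{theorem}

Intuitively, the long flat stretch implies that an extra period has almost no option value. The step from $p_2$ to $p_3$ implies that Self 2 passes up a sizable mass of benefits about which she is nearly indifferent. Under \eqref{eq:S}, Self 1 would rather she took them. Waiting is then less attractive to Self 1 than to Self 2, which contradicts $p_1<p_2$.

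\begin{corollary}\label{cor:dichotomy}
Let $b\ge0$, and let the agent be sophisticated with $D(k+1)/D(k)$ monotone in $k\ge0$. All admissible profiles of all lengths can be rationalized if and only if $D(k+1)/D(k)$ is non-decreasing.
\end{corollary}

Indeed, a non-decreasing ratio makes the agent regular, so Theorem \ref{thm:main} applies. Otherwise the ratio is non-increasing and not constant. Then every term in \eqref{eq:S} is non-positive and some term is negative, so Theorem \ref{thm:refute} applies.

\section{Discussion}\label{sec:discussion}

The failure of identification found by Heidhues and Strack depends neither on extreme beliefs nor on the quasi-hyperbolic form. For costly tasks with a penalty, such as filing taxes or paying a fine, interior completion rates say nothing about the actual or the forecast discount function. Any estimate of these objects must draw on further data or on further assumptions about the payoff distribution.

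Our results do not classify every type. For $b\ge0$, we have no necessary and sufficient condition outside the class in Corollary \ref{cor:dichotomy}. We also leave open types that are neither uniform nor regular. No quasi-hyperbolic agent falls into these gaps, nor does any sophisticated agent with decreasing impatience or any agent who expects to follow her current plan.

\section*{Appendix}

We begin with the two comparisons behind Theorem \ref{thm:mono}. In both, $b$ is finite. Write $G^n_i=\EE[D_i(\tau^n_i-i)\,y^+_{\tau^n_i}]$ for the gain part of $c^n_i$, so that $G^n_i\ge\max\{c^n_i,0\}$.

\begin{lemma}[Gains]\label{lem:gains}
Let the type be regular, $b\le\EE[y^+]$, and $0\le i\le n$. Suppose that $c^{n+1}_j\ge c^n_j$ for all $j$ with $i<j\le n$. Then $G^{n+1}_i\ge G^n_i$. If in addition $b\ge0$, then
\[
G^{n+1}_i-G^n_i\ \ge\ D_i(n+2-i)\,F(0)^{n+1}\,\EE[y^+].
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:gains}:}
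For $m\in\{n,n+1\}$ and $i\le j\le m$, let $g^m_j=\EE[D_i(\tau^m_j-i)\,y^+_{\tau^m_j}]$. Then $g^m_i=G^m_i$ and $g^m_m=D_i(m+1-i)\,b^+$. For $i<j\le m$, conditioning on $y_j$ gives
\begin{equation}\label{eq:grec}
g^m_{j-1}=D_i(j-i)\int_{(c^m_j,\infty)}y^+\,dF+F(c^m_j)\,g^m_j .
\end{equation}
For such $j$, regularity gives $D_i(\tau^m_j-i)\ge D_i(j-i)D_j(\tau^m_j-j)$, and hence
\begin{equation}\label{eq:welcome}
g^m_j\ \ge\ D_i(j-i)\,G^m_j\ \ge\ D_i(j-i)\,y^+\qquad\text{for all } y\le c^m_j .
\end{equation}
For $i<j\le n$, subtract the two versions of \eqref{eq:grec} and apply \eqref{eq:welcome}:
\begin{align}
g^{n+1}_{j-1}-g^n_{j-1}
&=F(c^n_j)\,(g^{n+1}_j-g^n_j)+\int_{(c^n_j,\,c^{n+1}_j]}\big[g^{n+1}_j-D_i(j-i)y^+\big]dF\nonumber\\
&\ge F(c^n_j)\,(g^{n+1}_j-g^n_j).\label{eq:gstep}
\end{align}
Equation \eqref{eq:grec} with $m=j=n+1$ gives
\[
g^{n+1}_n-g^n_n=D_i(n+1-i)\big(\EE[y^+]-b^+\big)+\int_{(-\infty,\,c^{n+1}_{n+1}]}\big[g^{n+1}_{n+1}-D_i(n+1-i)y^+\big]dF .
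\]
The first term is non-negative by assumption, and the integrand is non-negative by \eqref{eq:welcome}. Iterating \eqref{eq:gstep} proves the first claim.

If $b\ge0$, all cutoffs are non-negative by Lemma \ref{lem:basic} ii). Restricting the last integral to $y\le0$ yields
\begin{align*}
g^{n+1}_n-g^n_n&\ge D_i(n+1-i)\big(\EE[y^+]-b\big)+F(0)D_i(n+2-i)\,b\\
&\ge D_i(n+2-i)\,F(0)\,\EE[y^+].
\end{align*}
Each factor $F(c^n_j)$ in \eqref{eq:gstep} is at least $F(0)$, which proves the second claim. \qed

\bigskip
Suppose the type is regular and $0\le b\le\EE[y^+]$. Then all payoffs that are ever collected are non-negative, so $c^n_i=G^n_i$. Applying Lemma \ref{lem:gains} for $i=n,n-1,\dots,0$ in turn, each step supplies the hypothesis for the next. Thus
\begin{equation}\label{eq:gapgain}
c^{n+1}_0-c^n_0\ \ge\ D_0(n+2)\,F(0)^{n+1}\,\EE[y^+].
\end{equation}
This bound does not require uniformity.

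For a uniform type, \eqref{eq:cutoffs} shows that the forecast cutoffs depend only on the number of remaining draws. Writing $\tau^n=\tau^n_0$, we have
\[
c^n_j=C_{n-j}\quad(1\le j\le n),\qquad C_n=\EE[\hat D(\tau^n)\,y_{\tau^n}],\qquad c^n_0=\EE[D_0(\tau^n)\,y_{\tau^n}].
\]
For any sequence of weights $W$, let $L_n(W)=\EE[W(\tau^n)\,y^-_{\tau^n}]$.

\begin{lemma}[Losses]\label{lem:losses}
Let the type be uniform, $b\le0$, and $C_0\le\dots\le C_n$. For every discount function $W$,
\[
L_n(W)-L_{n+1}(W)\ \ge\ W(n+1)\,F(b)^n\int_{(C_n,\infty)}\big(|b|-y^-\big)\,dF\ \ge\ 0 .
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:losses}:}
Let $r_m=1-F(C_m)$ and $\ell_m=\int_{(C_m,\infty)}y^-dF$. The integral in the statement equals $r_n|b|-\ell_n$. Its integrand is non-negative because $C_n\ge b$. Since $y^-$ is non-increasing in $y$, for $m\le n$ we have $\ell_m\ge\ell_n+(r_m-r_n)C_n^-$ and $\ell_n\le r_nC_n^-$. Therefore
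\begin{equation}\label{eq:choosy}
\ell_m\ge\ell_n\qquad\text{and}\qquad r_n\ell_m\ge r_m\ell_n .
\end{equation}
Let $\pi_k=\PP[\tau^n\ge k]$, so that $\pi_1=1$ and $\pi_k-\pi_{k+1}=\pi_kr_{n-k}$ for $k\le n$. With $n$ draws left, the expected loss incurred at date $k$ is
\[
a_k=\pi_k\ell_{n-k}\quad(1\le k\le n),\qquad a_{n+1}=\pi_{n+1}|b|,\qquad a_{n+2}=0 .
\]
With $n+1$ draws left, the first draw faces the cutoff $C_n$. If it is rejected, the problem with $n$ draws follows one period later. Hence
\[
L_n(W)=\sum_{k=1}^{n+1}W(k)\,a_k,\qquad L_{n+1}(W)=W(1)\,\ell_n+(1-r_n)\sum_{k=1}^{n+1}W(k+1)\,a_k .
\]
For the weights $k\mapsto\mathbf 1_{k\le h}$ with $1\le h\le n+2$, the difference $L_n-L_{n+1}$ equals
\[
\Delta_h=a_h+r_n\sum_{k<h}a_k-\ell_n .
\]
By \eqref{eq:choosy}, $r_na_k\ge(\pi_k-\pi_{k+1})\ell_n$ for $k\le n$. Summing over $k$ gives
\begin{align*}
\Delta_h&\ge\pi_h(\ell_{n-h}-\ell_n)\ge0\qquad\text{for } h\le n,\\
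\Delta_{n+1}&\ge\pi_{n+1}(|b|-\ell_n)\ge\pi_{n+1}(r_n|b|-\ell_n),\\
\Delta_{n+2}&\ge\pi_{n+1}(r_n|b|-\ell_n).
\end{align*}
By linearity in the weights, and because $W$ is non-increasing,
\begin{align*}
L_n(W)-L_{n+1}(W)&=\sum_{h=1}^{n+1}\big[W(h)-W(h+1)\big]\Delta_h+W(n+2)\,\Delta_{n+2}\\
&\ge W(n+1)\,\pi_{n+1}\,(r_n|b|-\ell_n).
\end{align*}
Finally, $\pi_{n+1}\ge F(b)^n$ by Lemma \ref{lem:basic} ii). \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:mono}:}
Since $\mu\le\EE[y^+]$, the mandatory case reduces to that of a finite $b$. We must show that $c^{n+1}_0\ge c^n_0$ for all $n$. If $b>0$, then $F(0)<1$, so the type is regular and \eqref{eq:gapgain} applies.

Let $b\le0$ and suppose that $C_0\le\dots\le C_n$, which is trivially true for $n=0$. Splitting into gains and losses,
\begin{align*}
C_{n+1}-C_n&=\big[G^{n+2}_1-G^{n+1}_1\big]+\big[L_n(\hat D)-L_{n+1}(\hat D)\big],\\
c^{n+1}_0-c^n_0&=\big[G^{n+1}_0-G^n_0\big]+\big[L_n(D_0)-L_{n+1}(D_0)\big].
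\end{align*}
The second brackets are non-negative by Lemma \ref{lem:losses}. The first brackets vanish if $F(0)=1$. For a regular type they are non-negative by Lemma \ref{lem:gains}, whose hypothesis in both cases reads $C_0\le\dots\le C_n$. The first line thus continues the induction, and the second gives the claim. \qed

\bigskip
For a uniform type with $F(0)=1$ and finite $b\le0$, the proof shows that
\begin{equation}\label{eq:gaploss}
c^{n+1}_0-c^n_0\ \ge\ D_0(n+1)\,F(b)^n\int_{(C_n,\infty)}\big(|b|-y^-\big)\,dF .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
Fix an admissible profile and put
\[
\lambda=1-p_N,\qquad d=\min_{0\le j<N}D_j(N),\qquad \eps=\frac{p_1\,d\,\lambda^N}{4N}>0 .
\]
Below, ``cutoff'' means any $c^n_j$ with $0\le j\le n\le N-1$, computed with terminal payoff $b^*$.

\medskip
\noindent\textsl{The construction.} Fix a distribution on $(0,1)$ with mean $\frac12$ and a $C^\infty$ density whose support is a compact subset of $(0,1)$. Let $B(a,a')$ be its image under the increasing affine map onto $(a,a')$. Each case below specifies numbers $\underline x$ and $\overline x$ with $\overline x-\underline x\ge\frac12$. The set
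\[
X=\big\{x\in\RR^N:\ x_1\le\overline x,\ \ x_N\ge\underline x,\ \ x_t-x_{t+1}\ge\eps\ \text{ for } t<N\big\}
\]
is compact and convex, and it is non-empty because $N\eps\le\frac14$. Each case also specifies distributions $Q_0(x)$ on $(\overline x,\infty)$ and $Q_N(x)$ on $(-\infty,\underline x)$ that are $\rho$-continuous in $x$. Let $Q_t(x)=B(x_{t+1},x_t)$ for $1\le t<N$, and set
\[
F_x=\sum_{t=0}^Nw_t\,Q_t(x),\qquad w_0=p_1,\quad w_t=p_{t+1}-p_t\ \ (1\le t<N),\quad w_N=\lambda .
\]
Then $F_x$ is $\rho$-continuous in $x$, and $1-F_x(x_t)=p_t$ for all $t\le N$.

Let $\Phi(x)=(v_1,\dots,v_N)$ be the continuation values under $F_x$. If $\Phi(x)=x$, then $F_x$ rationalizes $p$. In both cases below $F_x$ has a compactly supported $C^\infty$ density, so $\Phi$ is continuous by Lemma \ref{lem:basic} iii). By Brouwer's theorem it suffices to show that $\Phi(X)\subseteq X$. We show the stronger statement that, for all $x\in X$,
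\begin{equation}\label{eq:interior}
v_1<\overline x,\qquad v_N>\underline x,\qquad v_t-v_{t+1}>\eps\quad\text{for } t<N .
\end{equation}

\medskip
\noindent\textsl{Case i).} Take
\[
\underline x=-1,\qquad \overline x=-\eps,\qquad Q_0=B(-\eps,0),\qquad Q_N=B(-1-\eps,-1).
\]
The support of $F_x$ lies in $(-\infty,0)$. If $b$ is finite, Lemma \ref{lem:basic} i) lets us assume that $b=-\lambda$. If the task is mandatory, $b^*$ is the mean of $F_x$. This mean is at most $-\lambda$ and at least $-(1-p_1)(1+\eps)-p_1\eps=-1+p_1-\eps$. In either case $-1<b^*\le-\lambda$, and so $F_x(b^*)\ge\lambda$.

By Lemma \ref{lem:basic} ii), every $\tau^n_j$ reaches the terminal payoff with probability at least $\lambda^{N-1}$. As all payoffs are negative, every cutoff $c$ satisfies
\[
-1<b^*\le c\le d\,\lambda^{N-1}b^*\le-d\,\lambda^N<-\eps .
\]
For $n\le N-2$, the cutoff $C_n=c^{n+1}_1$ thus lies below the support of $Q_0$. On that support $|b^*|-y^-\ge\lambda-\eps\ge\frac34\lambda$. Hence \eqref{eq:gaploss} gives
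\[
c^{n+1}_0-c^n_0\ \ge\ \tfrac34\,d\,\lambda^{n+1}p_1\ >\ \eps .
\]
This proves \eqref{eq:interior}.

\medskip
\noindent\textsl{Case ii).} Take
\[
\underline x=-\eps,\qquad \overline x=1,\qquad Q_0=B(1,1+\eps),\qquad Q_N(x)=B\big(z(x)-\eps,\,z(x)+\eps\big),
\]
where $z(x)$ is the number that gives $F_x$ mean zero. It is affine in $x$. The other components contribute at least $p_1-\eps\ge3\eps$ to the mean, so $z(x)\le-3\eps$ and $Q_N(x)$ lies below $\underline x$, as required. We have $F_x(0)\ge\lambda$ and $\EE[y^+]\ge p_1$.

Suppose first that $b=0$ or $b=-\infty$, so that $b^*=0$. By Lemma \ref{lem:basic} ii), every cutoff satisfies
\[
0\le c\le(1+\eps)(1-\lambda^{N-1})<1 .
\]
For $n\le N-2$, \eqref{eq:gapgain} gives $c^{n+1}_0-c^n_0\ge d\lambda^{n+1}p_1>\eps$. This proves \eqref{eq:interior}.

Now consider any other finite $b$. The continuation values under $F_x$ are jointly continuous in $(x,b)$, the inequalities \eqref{eq:interior} are strict at $b=0$, and $X$ is compact. Hence \eqref{eq:interior} holds on all of $X$ whenever $|b|$ is small enough. By Lemma \ref{lem:basic} i), we may assume that it is. \qed

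\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:flex}:}
The hypothesis on $\mathcal C$ is preserved when payoffs are rescaled, so we keep the normalizations and notation of the previous proof. All weights $w_t$ are now positive. Put $x_0=\infty$, $x_{N+1}=-\infty$, and $I_t(x)=\{y\in\RR:x_{t+1}<y\le x_t\}$ for $0\le t\le N$. There is a $\kappa>0$ such that, for all $x\in X$ and all $t$, the support of $Q_t(x)$ has distance at least $\kappa$ from the complement of $I_t(x)$. Each $Q_t(x)$ is a $\rho$-limit of finite mixtures of point masses in its support, so it lies in the closure of the convex set $\mathcal C$.

Fix $\eta>0$. By compactness, there are points $x^1,\dots,x^J\in X$ and a continuous partition of unity $\phi_1,\dots,\phi_J$ on $X$ such that $\rho(Q_t(x),Q_t(x^j))\le\eta$ for all $t$ whenever $\phi_j(x)>0$. Choose $R_{t,j}\in\mathcal C$ within distance $\eta$ of $Q_t(x^j)$, and let
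\[
R_t(x)=\sum_j\phi_j(x)\,R_{t,j}\in\mathcal C .
\]
Then $\rho(R_t(x),Q_t(x))\le2\eta$, so $R_t(x)$ puts mass at most $2\eta/\kappa$ outside $I_t(x)$.

Let $P(x)$ be the matrix whose $(s,t)$ entry is the mass that $R_t(x)$ puts on $I_s(x)$. It is continuous in $x$ because the $R_{t,j}$ are atomless. Its columns sum to one, and it tends to the identity uniformly in $x$ as $\eta\to0$. For small $\eta$, the vector $\tilde w(x)=P(x)^{-1}w$ is therefore well defined, continuous and positive, and its entries sum to one. The distribution $\tilde F_x=\sum_t\tilde w_t(x)R_t(x)$ belongs to $\mathcal C$ and puts mass exactly $w_s$ on $I_s(x)$. Hence $1-\tilde F_x(x_t)=p_t$ for all $t\le N$.

Let $\tilde\Phi(x)$ be the continuation values under $\tilde F_x$. This map is continuous by Lemma \ref{lem:basic} iii). If $\eta\to0$ and $x\to x'$ in $X$, then $\tilde F_x\to F_{x'}$, and the same lemma gives $\tilde\Phi(x)\to\Phi(x')$. Since $X$ is compact, $\tilde\Phi\to\Phi$ uniformly. By \eqref{eq:interior}, $\Phi(X)$ is a compact subset of the interior of $X$. For small $\eta$, the map $\tilde\Phi$ thus sends $X$ into itself. It has a fixed point $x$, and $\tilde F_x$ rationalizes $p$. \qed

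\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:moments}:}
Here $N=T-1$, and we keep the notation of the proof of Theorem \ref{thm:main}. We use the following fact twice. A point mass inside an open half-line can be spread within that half-line so as to keep its mean and attain any given variance, for instance by a shifted, and if necessary reflected, log-normal distribution. Assume first that \eqref{eq:moments} holds.

\medskip
\noindent\textsl{Zero mean.} The distribution constructed in Case ii) has mean zero and positive variance. Rescale it to have variance $\sigma^2$.

\medskip
\noindent\textsl{Negative mean.} Apply Case i) to the profile $(p_1,\dots,p_N)$, with deadline $N$ and finite terminal payoff $\mu$. At the fixed point, $Q_N$ lies below the terminal payoff, and the other components lie above $x_N=v_N$. After rescaling, $F$ therefore puts mass $\lambda$ on $(-\infty,\mu)$ and mass $p_N$ on $(\mu,0)$, and all cutoffs are at least $\mu$. Let
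\[
A=\int_{(\mu,0)}|y|\,dF\in(0,\,p_N|\mu|),\qquad z=\frac{|\mu|-A}{\lambda}\in\Big(|\mu|,\ \frac{|\mu|}{\lambda}\Big).
\]
Move the mass below $\mu$ to the point $-z$. The new distribution lies in $[-z,0]$ and has mean $\mu$. Its variance is thus at most
\[
z|\mu|-\mu^2<\mu^2\,\frac{p_N}{1-p_N}\le\sigma^2 .
\]
Spread the mass at $-z$ within $(-\infty,\mu)$ until the variance is $\sigma^2$. By Lemma \ref{lem:basic} iv), the result still generates $(p_1,\dots,p_N)$ with terminal payoff $\mu$. As its mean is $\mu$, it rationalizes $p$ for the mandatory task.

\medskip
\noindent\textsl{Positive mean.} Use the construction with $\underline x=\eps$ and $\overline x=1-\eps$, and let $Q_0$ and $Q_N$ be the point masses at $1$ and $0$. Then $F_x(0)=\lambda$ and $b^*=\EE[y^+]\in[p_1,1-\lambda]$. By Lemma \ref{lem:basic} ii), every cutoff satisfies
\[
\eps<d\,\lambda^{N-1}p_1\le c\le1-\lambda^{N-1}(1-b^*)\le1-\lambda^N<1-\eps .
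\]
No cutoff is an atom of $F_x$, so $\Phi$ is continuous. By \eqref{eq:gapgain}, $c^{n+1}_0-c^n_0\ge d\lambda^{n+1}p_1>\eps$ for $n\le N-2$. Thus \eqref{eq:interior} holds and $\Phi$ has a fixed point.

The corresponding distribution rationalizes $p$, lies in $[0,1]$, and has some mean $m\ge p_1$. Its variance is at most
\[
m-m^2\le m^2\,\frac{1-p_1}{p_1}\le m^2\,\frac{\sigma^2}{\mu^2}.
\]
Spread the mass at $1$ within $(1-\eps,\infty)$ until the variance is $m^2\sigma^2/\mu^2$. This leaves $b^*$ unchanged and, by Lemma \ref{lem:basic} iv), also $p$. Finally, multiply all payoffs by $\mu/m$.

\medskip
\noindent\textsl{Necessity.} Suppose there is a sequence of types with $D_0(1)\to0$, for each of which some distribution with mean $\mu$ and variance $\sigma^2$ rationalizes $p$. By \eqref{eq:cutoffs}, for $t<T$,
\[
|v_t|\le D_0(1)\,T\,\EE|y|\le D_0(1)\,T\sqrt{\mu^2+\sigma^2}\to0 .
\]
Cantelli's inequality states that $\PP[y\ge\mu+a]$ and $\PP[y\le\mu-a]$ are each at most $\sigma^2/(\sigma^2+a^2)$ for $a>0$. If $\mu<0$, apply it to $p_{T-1}=\PP[y>v_{T-1}]$ and pass to the limit to get $p_{T-1}\le\sigma^2/(\sigma^2+\mu^2)$. If $\mu>0$, apply it to $1-p_1=\PP[y\le v_1]$ to get $1-p_1\le\sigma^2/(\sigma^2+\mu^2)$. In either case \eqref{eq:moments} follows, and for $\mu=0$ it holds trivially. \qed

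\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:refute}:}
Suppose that $F$ and $b\ge0$ rationalize the profile. Let $n=T-2\ge1$ and $q'=1-p_2>q$. As the agent is sophisticated, $v_{T-m}=C_m$. Hence
\[
F(C_0)=\dots=F(C_{n-1})=q<F(C_n)=q'<F(C_{n+1}),
\]
and in particular $C_{n-1}<C_n<C_{n+1}$. The integral $M=\int_{(C_m,\infty)}y\,dF$ is the same for all $m<n$. It is positive because $C_0\ge0$ and $q<1$. Put
\[
A_m=\sum_{k=1}^mD(k)\,q^{k-1},\qquad A'_m=\sum_{k=1}^mD(k+1)\,q^{k-1}.
\]
By \eqref{eq:cutoffs}, $C_m=MA_m+D(m+1)q^mb$ for $m\le n$. The interval $(C_{n-1},C_n]$ carries mass $q'-q$, and $C_{n-1}\ge MA_{n-1}$, so
\[
\int_{(C_n,\infty)}y\,dF\ \le\ M-(q'-q)\,MA_{n-1}.
\]
Conditioning on the first draw,
\[
C_{n+1}\ \le\ D(1)\,M\big[1-(q'-q)A_{n-1}\big]+q'\big[MA'_n+D(n+2)\,q^nb\big].
\]
Now subtract $C_n$. The terms in $b$ add up to $q^nb\,[q'D(n+2)-D(n+1)]\le0$. Using $D(1)+qA'_n=A_n+D(n+1)q^n$, we obtain
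\[
\frac{C_{n+1}-C_n}{M}\ \le\ D(n+1)\,q^n+(q'-q)\big[A'_n-D(1)A_{n-1}\big].
\]
The right-hand side depends on neither $F$ nor $b$, and it converges to $(q'-q)S(q)<0$ as $n\to\infty$. For large $T$ this contradicts $C_{n+1}>C_n$. \qed

\end{document}
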